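\documentclass[10pt,a4paper]{scrartcl}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathbb G}
\newcommand{\D}{\mathrm D}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Ot}{\widetilde O}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Efficient Dependence Estimation for High Frequency\\ Sampled Multivariate CARMA Models}
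\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how precisely the autocovariance function of a L\'evy driven multivariate continuous-time ARMA (MCARMA) process can be estimated from high frequency data. The efficiency bound is explicit. It is the limit law of the sample autocovariance function, with one of the two covariance factors in the Bartlett term replaced by the covariance of the Brownian part of the noise. The lower bound holds for every MCARMA process with finite fourth moments. A single estimator, which uses neither the orders of the model nor the law of the noise, attains it whenever the jumps are visible in the path. This covers all transfer functions of full column rank, all pure jump models and all Gaussian models. The sampling step may tend to zero arbitrarily slowly, and the jump activity is unrestricted. For a minimum phase CARMA process, the optimal covariance for the autocorrelations is Bartlett's formula multiplied by the Brownian share of the variance. Finally, we obtain efficient estimators of the coefficients of invertible MCARMA$(p,q)$ processes with a nondegenerate Brownian part and unknown jumps.
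\end{abstract}

\noindent\emph{Keywords:} adaptive estimation, autocovariance function, Bartlett's formula, CARMA process, convolution theorem, high frequency data, L\'evy process, semiparametric efficiency.

\section{Introduction}

A multivariate continuous-time ARMA (MCARMA) process is the stationary solution of
\[
 P(\D)(Y_t-\mu)=Q(\D)\D L_t ,
\]
where $P,Q$ are matrix polynomials, $\D$ denotes differentiation and $L$ is a L\'evy process \cite{MS}. Its linear dependence structure is described by the autocovariance function $\Gamma(h)=\E(Y_0-\mu)(Y_h-\mu)^T$. Suppose that we observe $Y_\Delta,\dots,Y_{n\Delta}$, where
\begin{equation}\label{design}
 \Delta=\Delta_n\to0\qquad\text{and}\qquad T=n\Delta_n\to\infty .
\end{equation}
The usual estimator is the sample autocovariance function
\[
 \wh\Gamma_n(h)=\frac1n\sum_{j=1}^{n-h/\Delta}(Y_{j\Delta}-\overline Y_n)(Y_{j\Delta+h}-\overline Y_n)^T,\qquad h\in\Delta\N_0 ,
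\]
where $\overline Y_n$ is the sample mean. Fasen \cite{Fasen} proved that it is asymptotically normal at rate $\sqrt T$ under \eqref{design} and a fourth moment condition; see \cite{CL} for a fixed step. In dimension one this gives Bartlett's formula \cite{Bartlett} in continuous time. With $\rho$ the autocorrelation function, the sample autocorrelations have asymptotic covariances
\begin{equation}\label{bartlett}
 w_{s,t}=\int_0^\infty\big(\rho(u+s)+\rho(u-s)-2\rho(s)\rho(u)\big)\big(\rho(u+t)+\rho(u-t)-2\rho(t)\rho(u)\big)\,du .
\end{equation}
This expression does not involve the law of the noise. Yet high frequency data carry much information on the jumps of $L$, and it is natural to ask what the best possible precision is.

We answer this question. Let $\Sigma$ be the covariance matrix of $L_1$ and $C$ that of its Brownian part. The limit in \cite{Fasen} consists of a fourth moment term and a Bartlett term, the latter driven by $\Sigma^{1/2}\mathbf B_u\Sigma^{1/2}$ for a matrix Brownian motion $\mathbf B$. In a canonical representation of the process, the optimal limit is obtained by the substitution
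\[
 \Sigma^{1/2}\,\mathbf B_u\,\Sigma^{1/2}\quad\longmapsto\quad C^{1/2}\,\mathbf B_u\,\Sigma^{1/2}.
\]
No estimator does better, in any MCARMA model (Theorem \ref{lower}). One estimator attains this limit in all models with visible jumps (Theorem \ref{upper}). In this class the sample autocovariance function is efficient at all lags if and only if the process is Gaussian. For a minimum phase CARMA process the optimal replacement of \eqref{bartlett} is
\[
 (C/\Sigma)\,w_{s,t}.
\]
Thus, if jumps carry nine tenths of the variance, the sample autocorrelation asymptotically needs a record ten times longer than necessary. Without a Brownian part, the Bartlett term can be removed completely. The same method gives efficient estimators of the coefficients of $P$ and $Q$ (Theorem \ref{param}). Nothing beyond \eqref{design} is assumed on the design, and nothing beyond a fourth moment on the L\'evy measure.

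In discrete time, the efficiency of sample autocovariances of Gaussian processes was studied in \cite{Porat,KT,Boshnakov}. For non-Gaussian linear processes one can gain from the independence of the innovations \cite{Kreiss,SW}. This theory rests on an invertible representation with iid innovations, which a sampled MCARMA process does not have in general. Accordingly, the standard estimators for CARMA models use second order properties \cite{SS,FF,BFS}.

Efficient estimation from high frequency data has been developed for models whose state is observed or can be obtained by differentiation. These are Ornstein--Uhlenbeck processes \cite{Mai,CV}, jump diffusions \cite{GLM} and, closest to our work, continuous-time autoregressions \cite{LPV}. These papers discretize the continuous-time likelihood and remove jumps by thresholding, under conditions that link the step to the horizon and to the jump activity. For scalar jump diffusions, the condition on the step is removed in \cite{AG} by a contrast that is computed from the jump law. We are not aware of an earlier efficiency bound for the autocovariance function in the present setting, nor of an efficient estimator for MCARMA models with jumps and a moving average part.

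The difficulty is that any discretization bias may dominate $T^{-1/2}$ under \eqref{design}. We therefore subtract from $\wh\Gamma_n$ a martingale that is centred exactly at every step $\Delta$. Its increments are products of a statistic of the past and a statistic of the process filtered by an autoregressive polynomial. We use the \emph{square} of an estimated polynomial, so that the estimation error enters only to second order. The martingale is selected by a penalized regression, whose penalty forces it to approximate the jump part of the estimation error and to ignore the Brownian part. Several ingredients are classical: martingale approximations in efficiency theory \cite{GW}, centred corrections in constrained models \cite{MSW}, sample splitting \cite{Bickel}, and the inversion of linear systems by successive differentiation \cite{Silverman}. The recovery of the noise of invertible MCARMA processes is due to \cite{BS}.

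Section \ref{s2} introduces the model and the notion of visible jumps. Section \ref{s3} contains the martingale approximation and the construction of the correction. The main results on the autocovariance function are in Section \ref{s4}, and Section \ref{s5} treats the coefficients. In each section the proofs follow the statements.

\subsubsection*{Notation}
We write $\|\cdot\|$ for the Euclidean norm of vectors and matrices, $\|\cdot\|_r$ for the $L^r$ norm of random variables, and $\|\cdot\|_{L^2}$ for the norm of $L^2(0,\infty)$. The Laplace transform of a kernel $g$ is $\hat g$. A rational function is \emph{proper} if it is bounded at infinity and \emph{strictly proper} if it vanishes there. The positive constants $c$ and const.\ depend only on the model. Weak convergence is denoted by $\Longrightarrow$. Throughout, $n$ is large and
\[
 \ell=\lfloor\log\min(T,1/\Delta)\rfloor,\qquad \eta=\Delta\lceil 1/(\ell\Delta)\rceil\sim 1/\ell,\qquad T_0=T^{2/3}.
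\]
The symbols $\Ot(x)$ and $\Ot_P(x)$ stand for $O(\ell^{\,j}x)$ and $O_P(\ell^{\,j}x)$ with some fixed $j$. Hence $\Ot(\Delta)$, $\Ot(T^{-c})$ and $\Ot(e^{-c\ell})$ tend to zero. An $\Ot_P$ bound obtained from uniform moment bounds holds simultaneously for $\Ot(1)$ many variables.

\section{MCARMA processes}\label{s2}

Let $L$ be a two-sided L\'evy process in $\R^m$ with $\E L_1=0$ and $\E\|L_1\|^4<\infty$. We write $L=L^c+J$, where $L^c$ is a Brownian motion with covariance $C$ and $J$ is a pure jump martingale. Let $\nu$ be the L\'evy measure, $N$ the jump measure and $\wt N$ its compensated version. Put $V=\int xx^T\nu(dx)$ and $\Sigma=C+V$. The increments of $L$ up to time $t$ generate the completed $\sigma$-field $\F_t$. For a square integrable kernel $g$ we write $(g*dL)_t=\int_{-\infty}^tg(t-s)\,dL_s$, and we use predictable versions as integrands.

A \emph{rational kernel} is a function $f(t)=Ee^{At}B\,1_{[0,\infty)}(t)$, where all eigenvalues of $A$ have negative real part.

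\begin{Definition}
Let $P(z)=I_dz^p+P_1z^{p-1}+\dots+P_p$ and $Q(z)=Q_0z^q+\dots+Q_q$ have real $d\times d$ and $d\times m$ coefficients, with $q<p$ and $\det P(z)\neq0$ for $\operatorname{Re}z\ge0$. The transfer function $F=P^{-1}Q$ is the Laplace transform of a rational kernel $f$, and
\[
 Y_t=\mu+(f*dL)_t=\mu+EZ_t,\qquad Z_t=\int_{-\infty}^te^{A(t-s)}B\,dL_s ,
\]
is an MCARMA$(p,q)$ process with mean $\mu\in\R^d$.
\end{Definition}

Every rational kernel arises in this way, and $\Gamma(h)=\int f(s)\Sigma f(s+h)^Tds$. Up to Section \ref{s4}, all of $\mu,m,p,q,P,Q$ and the law of $L$ are unknown.

A jump of size $x$ adds a shift of $f(\cdot)x$ to the path. The following space consists of the jumps whose effect can be imitated locally by a drift of the Brownian part:
\[
 \mathcal K=\{x\in\R^m:\ F(z)x=F(z)Ch(z)\text{ for some strictly proper rational vector }h\}.
\]

\begin{Definition}
The process has \emph{visible jumps} if there is a Borel map $\chi:\R^m/\mathcal K\to\R^m$ with $\chi(0)=0$ such that $f(\cdot)x=f(\cdot)\chi(x+\mathcal K)$ for $\nu$-almost all $x$.
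\end{Definition}

Each of the following conditions implies visibility.
\begin{itemize}
\item[(V1)] $F(z)$ has rank $m$ for some $z$. Then $x\in\mathcal K$ gives $x=Ch(z)$, so $\mathcal K=\{0\}$. This includes every univariate CARMA process with scalar noise, minimum phase or not. It also includes every continuous-time autoregression and every invertible MCARMA process.
\item[(V2)] $C=0$. Then $\mathcal K=\{x:f(\cdot)x=0\}$. Here $m>d$ is allowed.
\item[(V3)] $\nu=0$.
\item[(V4)] $Q_0$ is injective on $\operatorname{supp}\nu\cup\{0\}$. Indeed, $z^{p-q}F(z)\to Q_0$ gives $\mathcal K\subseteq\ker Q_0$.
\end{itemize}
An example without visible jumps is the sum of a Gaussian Ornstein--Uhlenbeck process and an independent Poisson driven CARMA$(2,0)$ process.

We call the representation \emph{canonical} if $x\mapsto f(\cdot)x$ is injective on the range of $V$, and the increments of $L^c$ up to time $t$ are functions of $(f*dL^c)_s$, $s\le t$. We use two facts on rational spectral factorization \cite{Youla,Rozanov}. First, the Gaussian process $f*dL^c$ can be written as $f_+*dB_+$, with a standard Brownian motion $B_+$ and a rational kernel $f_+$ whose transform has full column rank for $\operatorname{Re}z>0$. Second, a Gaussian moving average with this rank property generates the same filtration as the increments of its Brownian motion.

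Hence the given representation is canonical if $F(z)$ has rank $m$ for all $\operatorname{Re}z>0$. In general, let $J'$ be the projection of $J$ onto the orthogonal complement of $\{x:f(\cdot)x=0\}$. Then the kernel $(f_+,f)$ with the noise $(B_+,J')$ is a canonical representation of $Y$. \emph{From now on a representation that is not canonical is replaced by this one.} Visibility may be checked before the replacement.

\begin{Lemma}\label{recover}
Suppose that the jumps are visible.
\begin{itemize}
\item[(a)] Let $I$ be a bounded open interval and $b\ne0$ a real polynomial. Up to null sets, the jumps of $J$ in $I$ are measurable with respect to the variables $\int (b(-\D)\varphi)(t)^TY_t\,dt$, $\varphi\in C_c^\infty(I;\R^d)$.
\item[(b)] Up to null sets, $\F_t=\sigma(Y_s:s\le t)$.
\end{itemize}
\end{Lemma}

\paragraph{Proof.}
(a) We work in the representation for which visibility holds. It suffices to recover the jumps modulo $\mathcal K$. They determine the responses $f(\cdot)x$, and hence the jumps of the canonical representation.

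Let $\mathcal G$ be the completed $\sigma$-field generated by the given variables. Call a random distribution on $I$ \emph{known} if it differs by a smooth function from a $\mathcal G$-measurable one. Every nonzero polynomial in $\D$ is bijective on distributions modulo smooth functions, and it has a continuous linear right inverse on distributions. So rational functions of $\D$ act modulo smooth functions and preserve being known. Since $b(\D)Y$ is known, so is $Y\equiv F(\D)\D L$. The jumps of a known c\`adl\`ag process are $\mathcal G$-measurable.

There is an invertible rational matrix $\Pi$ with $\Pi FC=\binom{F_0}{0}$, where $F_0$ is proper and contains an identity matrix of full size among its columns. To see this, first reduce $FC$ to a block of full row rank. Then multiply this block by the inverse of a square submatrix whose determinant has maximal degree, and use Cramer's rule. Write $\Pi F=\binom{F_1}{F_2}$, and expand $F_i(z)=\sum_{j\le j_0}F_{ij}z^j$ at infinity. Then $x\in\mathcal K$ if and only if $F_1x$ is strictly proper and $F_2x=0$. Thus $\mathcal K$ is the common kernel of the matrices $F_{1j}$, $j\ge0$, and $F_{2j}$, $j\in\Z$. With the pseudoinverse $C^+$, both
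\[
 F_0(\D)C^+L^c+F_1(\D)J\qquad\text{and}\qquad F_2(\D)J
\]
are known.

We show by downward induction on $j$ that $F_{ij}J$ is known if $i=2$ or $j\ge0$. Subtract the known terms $\D^{j'}F_{ij'}J$, $j'>j$, from the $i$-th expression and apply $\D^{-j}$. The result is $F_{ij}J$ plus a continuous function. This is because proper rational functions of $\D$ preserve continuity, and strictly proper ones map c\`adl\`ag functions to continuous ones. So the jumps of $F_{ij}J$ in $I$ are $\mathcal G$-measurable. The increments of $F_{ij}J$ are limits of compensated sums of these jumps, which completes the induction. Finitely many of the $F_{ij}$ suffice to cut out $\mathcal K$, and (a) follows.

(b) By (a), the past of $Y$ determines the past increments of $J$. Hence it determines the past of $f*dJ$ and of $f*dL^c$. Canonicity then gives the past increments of $L^c$.\hfill$\Box$

\section{Limit results for quadratic statistics}\label{s3}

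\subsection{The martingale approximation and its correction}

For $k\in L^2((0,\infty);\R^{m\times m})$ and a symmetric matrix $\Omega$, put $H=k*dL$ and
\[
 M^*_t(k,\Omega)=\int_0^tH_s^T\,dL^c_s+\int_0^t\!\!\int x^T\Omega x\,\wt N(ds,dx),\qquad R_t(k)=\int_0^tH_s^T\,dJ_s,\qquad M=M^*+R .
\]
These martingales have stationary ergodic increments, so they obey the martingale central limit theorem. Since $\E H_s=0$, the variables $M^*_1$ and $R_1$ are uncorrelated. Their variances are $\sigma_C^2(k)+\int(x^T\Omega x)^2\nu(dx)$ and $\sigma_V^2(k)$, where
\[
 \sigma_S^2(k)=\int_0^\infty\tr\big(k(u)^TS\,k(u)\Sigma\big)\,du .
\]

A \emph{weight} is a finite family $W=(W_h)$ of $d\times d$ matrices indexed by lags $h\ge0$. We set $|W|=\sum_h\|W_h\|$ and $W(\Gamma)=\sum_h\tr(W_h^T\Gamma(h))$, and define
\[
 \kappa_W(u)=\sum_h\int f(s)^TW_hf(s+h+u)\,ds,\qquad k_W(u)=\kappa_W(u)+\kappa_W(-u)^T,\qquad \Omega_W=\tfrac12k_W(0).
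\]
Suppose that $f$ is varied in the direction $f*g$, for a kernel $g\in L^2(0,\infty)$, and that $\Sigma$ is varied in the direction $\dot\Sigma$. By Fubini's theorem, the derivative of $W(\Gamma)$ is
\begin{equation}\label{deriv}
 \int_0^\infty\tr\big(g(u)^Tk_W(u)\Sigma\big)\,du+\tr(\Omega_W\dot\Sigma).
\end{equation}

The first result is a quantitative form of the limit theorem of \cite{Fasen}.

\begin{Proposition}\label{approx}
If the lags of $W$ lie in $\Delta\N_0\cap[0,\bar h]$ with $1\le\bar h\le T/2$, then
\[
 \E\big|T\,W(\wh\Gamma_n-\Gamma)-M_T(k_W,\Omega_W)\big|\le\mathrm{const.}\,|W|\,(\Delta\sqrt T+\bar h).
\]
\end{Proposition}

We now construct a statistic that approximates $R_T$. The observations up to time $T_0$ form the \emph{pilot sample}. We write $\av{\Xi}$ for the average of $\Xi_t$ over $t\in\eta\Z\cap[3\ell,T_0-3\ell]$, and $\partial Y_t=(Y_{t+\eta}-Y_t)/\eta$. All trigonometric polynomials below have rational coefficients and frequencies. They are dense in $L^2$ of every probability measure on a Euclidean space.

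A \emph{past statistic} $G_t$ is a trigonometric polynomial in $Y_{t-s_1},\dots,Y_{t-s_j}$, with rational $s_i\ge0$, that is bounded by one. For each rational $\delta\in(0,1]$, fix a countable dense set of test functions in $C_c^\infty((0,\delta);\R^d)$. A \emph{window statistic} of length $\delta$ is a trigonometric polynomial in finitely many variables $U(\varphi)$, indexed by these test functions. A \emph{candidate} $\beta$ consists of a length $\delta$ and finitely many pairs $(G^i,\Phi^i)$ of a past statistic and a window statistic of that length.

Fix enumerations of the past statistics and of the candidates, the latter starting with a candidate that has length one and no pairs. An item is \emph{active} if it is among the first $\ell$ in its list and the following are at most $\ell$:
\begin{itemize}
\item $1/\delta$, the lags $s_i$, and the numbers of pairs and of arguments;
\item the sup norms of the test functions;
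\item the sup norms and the Lipschitz constants, for the maximum norm, of the trigonometric polynomials.
\end{itemize}
Every item is eventually active. At stage $n$ we round $\delta$ and the $s_i$ up to multiples of $\eta$, without changing the notation.

The input of the construction is a weight $W_n$ and a number $\lambda_n\ge0$.

\medskip\noindent\textbf{Step 1: the autoregressive filter.} Let $G^{(j)}$ be the $j$-th past statistic, and let $\wh v_i$ be the vector with blocks $2^{-j}\av{(G^{(j)}-\av{G^{(j)}})\,\partial^iY}$ for active $j$. Let $\wh r$ be the first $i\le\ell$ for which $\wh v_i$ has distance at most $1/\ell$ from the span of $\wh v_0,\dots,\wh v_{i-1}$. If there is none, put $\wh r=0$. Let $\wh a(z)=z^{\wh r}+\sum_{i<\wh r}\wh a_iz^i$ minimize $\|\wh v_{\wh r}+\sum_{i<\wh r}\wh a_i\wh v_i\|$. Define
\begin{equation}\label{U}
 \wh U_t(\varphi)=\eta\sum_{j\ge0:\ (j+2\wh r)\eta\le\delta}\varphi(j\eta)^T\,\wh a(\partial)^2\,Y_{t+j\eta},
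\end{equation}
and let $\wh\Phi_t$ be the window statistic $\Phi$ evaluated at these variables.

\medskip\noindent\textbf{Step 2: selection.} For an active candidate $\beta$ put
\[
 \wh K_t^\beta=\sum_i\big(G_t^i-\av{G^i}\big)\big(\wh\Phi^i_t-\av{\wh\Phi^i}\big),\qquad \wh s(\beta)=\delta^{-1/2}\sum_i\av{|\wh\Phi^i|^{4/3}}^{3/4},
\]
and let
\[
 \wh O_t=\Delta\sum_{|j\Delta|\le\ell}\ \sum_h\big(Y_{t+j\Delta}-\av Y\big)^TW_{n,h}\big(Y_{t+j\Delta+h}-\av Y\big).
\]
Let $\wh\beta$ be the first active candidate that maximizes
\begin{equation}\label{crit}
 \delta^{-1}\av{2\wh K^\beta\wh O-(\wh K^\beta)^2}-\lambda_n\,\wh s(\beta).
\end{equation}

\noindent\textbf{Step 3: the correction.} Let $t_0$ be the first multiple of $\eta$ after $2T_0$, and let $\delta$ be the length of $\wh\beta$. Define $\wh R_n(W_n,\lambda_n)=\sum_t\wh K_t^{\wh\beta}$, where the sum runs over $t=t_0,t_0+\delta,\dots$ with $t+\delta\le T$.

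\begin{Proposition}\label{correct}
Suppose that the jumps are visible, and let $W_n,\lambda_n$ be functions of the pilot sample. Assume that $|W_n|\le\ell$, and that the lags of $W_n$ lie in a nonrandom subset of $\Delta\N_0\cap[0,\ell]$ with at most $\ell^3$ elements. Assume further that, in probability,
\[
 \|k_{W_n}-k\|_{L^2}\to0,\qquad\Omega_{W_n}\to\Omega,\qquad\lambda_n\to\lambda>3\sigma_C(k)
\]
for nonrandom $k,\Omega,\lambda$. Then
\[
 T\,W_n(\wh\Gamma_n-\Gamma)-\wh R_n(W_n,\lambda_n)=M^*_T(k,\Omega)+o_P(\sqrt T).
\]
\end{Proposition}

\subsection{Proofs}

\paragraph{Proof of Proposition \ref{approx}.}
By linearity we may take a single matrix $W$ at a lag $h$. Put $X=Y-\mu$. Every sum $\Delta\sum X_{j\Delta}$ over an interval of length at most $T$ has $L^2$ norm $O(\sqrt T)$. Hence replacing $T\wh\Gamma_n(h)$ by $\Delta\sum_{j=1}^nX_{j\Delta}X_{j\Delta+h}^T$ costs $O(1+h)$ in $L^1$.

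For a matrix kernel $g(u,v)$ define
\[
 \mathcal Q(g)=\int dL_u^T\int_{v<u}\big(g(u,v)+g(v,u)^T\big)\,dL_v+\iint x^Tg(u,u)x\,\wt N(du,dx).
\]
The It\^o isometry gives
\begin{equation}\label{iso}
 \E\mathcal Q(g)^2\le\mathrm{const.}\Big(\iint\|g(u,v)\|^2\,du\,dv+\int\|g(u,u)\|^2\,du\Big).
\end{equation}
By the product formula, $X_s^TWX_{s+h}-W(\Gamma)=\mathcal Q(g_s)$ with $g_s(u,v)=f(s-u)^TWf(s+h-v)$. Moreover, $\int g_s(u,v)\,ds=\kappa_W(u-v)$, and
\[
 M_T(k_W,\Omega_W)=\mathcal Q\big(\kappa_W(u-v)1_{\{0<u\vee v\le T\}}\big).
\]
Let $s_0=u\vee(v-h)$, which lies in $[u\vee v-h,\,u\vee v]$. Then $g_s(u,v)=0$ for $s<s_0$, and for $s>s_0$,
\begin{equation}\label{gs}
 \|g_s(u,v)\|+\|\tfrac{d}{ds}g_s(u,v)\|\le\mathrm{const.}\,\|W\|\,e^{-c|u-v+h|}\,e^{-2c(s-s_0)} .
\end{equation}
The error of a Riemann sum is at most the step times the total variation. Therefore
\begin{equation}\label{riem}
 \Big\|\Delta\sum_{j\in\Z}g_{j\Delta}(u,v)-\kappa_W(u-v)\Big\|\le\mathrm{const.}\,\Delta\|W\|e^{-c|u-v+h|}.
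\end{equation}
Let $\varrho$ be the distance of $u\vee v$ from $\{0,T\}$. By \eqref{gs}, the kernels $\Delta\sum_{j=1}^ng_{j\Delta}$ and $1_{\{0<u\vee v\le T\}}\Delta\sum_{j\in\Z}g_{j\Delta}$ differ by at most $\mathrm{const.}\|W\|e^{-c|u-v+h|}e^{-2c(\varrho-h)_+}$. Integrating in the variables $(u\vee v,u-v)$ in \eqref{iso}, we find that the two errors contribute $O(\|W\|\Delta\sqrt T)$ and $O(\|W\|\sqrt{1+h})$.\hfill$\Box$

\subsubsection{Auxiliary results for the proof of Proposition \ref{correct}}

Throughout this subsection the jumps are visible.

\begin{Lemma}\label{avg}
Let $\Xi_t=\phi(\mathbf Y_t)\pi(\mathbf Y_t)$, where $\mathbf Y_t$ collects finitely many values $Y_{t+s}$ with $|s|\le2\ell$. Suppose that the sup norm of $\phi$ and its Lipschitz constant for the maximum norm are $\Ot(1)$. Suppose that $\pi$ is a polynomial of degree at most two whose coefficients have absolute sum $\Ot(1)$. Then
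\[
 |\operatorname{Cov}(\Xi_0,\Xi_t)|=\Ot\big(e^{-c(t-4\ell)_+}\big)\quad(t\ge0),\qquad \|\av\Xi-\E\Xi_0\|_2=\Ot(T_0^{-1/2}).
\]
\end{Lemma}

\paragraph{Proof.}
Clearly $\|\Xi_t\|_2=\Ot(1)$. For $t>4\ell$, let $\Xi'_t=\phi'\pi'$ be computed from $Y'_u=Y_u-Ee^{A(u-2\ell)}Z_{2\ell}$. The process $Y'$ is independent of $\F_{2\ell}$, so $\Xi'_t$ is independent of $\Xi_0$. We have
\[
 |\Xi_t-\Xi'_t|\le\|\phi\|_\infty|\pi-\pi'|+\Ot(e^{-c(t-4\ell)})\,\|Z_{2\ell}\|\,|\pi'|.
\]
In the last term the two random factors are independent. Hence four moments suffice for $\|\Xi_t-\Xi_t'\|_2=\Ot(e^{-c(t-4\ell)})$. This gives the covariance bound, and summation gives the second claim.\hfill$\Box$

\medskip
Let $a(z)=\prod_{j=1}^r(z-z_j)$ be the monic polynomial of least degree with $a(\D)f(t)\Sigma=0$ for $t>0$. Put
\[
 a_n(z)=\prod_{j=1}^r\Big(z-\frac{e^{z_j\eta}-1}{\eta}\Big).
\]
Then $a_n\to a$, and $a_n(\partial)f(t)\Sigma=0$ for $t\ge0$. Consequently, with $\partial$ acting on $s\ge0$,
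\begin{equation}\label{annih}
 a_n(\partial)\,Ee^{As}Z_t=0\quad\text{a.s.}
\end{equation}

\begin{Lemma}\label{AR}
We have $\p(\wh r=r)\to1$, and the coefficients satisfy $\|\wh a-a_n\|=\Ot_P(T_0^{-1/2})$.
\end{Lemma}

\paragraph{Proof.}
Let $v_{i,n}$ be the sequence with blocks $2^{-j}\operatorname{Cov}(G_0^{(j)},\partial^iY_0)$ for active $j$, and zero blocks otherwise. By Lemma \ref{avg}, $\wh v_i-v_{i,n}=\Ot_P(T_0^{-1/2})$ for $i\le r$. By \eqref{annih}, the coefficients of $a_n$ give an exact linear relation among $v_{0,n},\dots,v_{r,n}$.

Let $\zeta_i=(f^{(i)}*dL)_0$, where $f^{(i)}$ is the derivative on $(0,\infty)$. The centred version of $\E(\partial^iY_0\mid\F_0)$ converges to $\zeta_i$ in $L^2$. By dominated convergence, $v_{i,n}$ converges in $\ell^2$ to $v_i=(2^{-j}\E G_0^{(j)}\zeta_i)_j$, where the lags are not rounded.

The vectors $v_0,\dots,v_{r-1}$ are linearly independent. Indeed, the past statistics span a dense subspace of $L^2(\F_0)$ by Lemma \ref{recover}(b). So $\sum c_iv_i=0$ implies $\sum c_i\zeta_i=0$. This means $\sum c_if^{(i)}\Sigma=0$, and all $c_i$ vanish by the minimality of $a$.

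The distances in Step 1 therefore converge to positive limits for $i<r$, and the distance for $i=r$ is $\Ot_P(T_0^{-1/2})=o_P(1/\ell)$. The Gram matrix of $\wh v_0,\dots,\wh v_{r-1}$ has a nonsingular limit, which gives the bound on $\wh a$.\hfill$\Box$

\medskip
Define $U_t(\varphi)$ and $\Phi_t$ as in Step 1, with $(a_n,r)$ in place of $(\wh a,\wh r)$. By \eqref{annih}, $\Phi_t$ is a function of the increments of $L$ on $(t,t+\delta]$. Put
\[
 K_t^\beta=\sum_i(G^i_t-\E G^i_0)(\Phi^i_t-\E\Phi^i_0),\quad s_n(\beta)=\delta^{-1/2}\sum_i\|\Phi_0^i\|_{4/3},\quad e_n(\beta,k)=\delta^{-1/2}\|K^\beta_0-R_\delta(k)\|_2 .
\]
Thus $K_t^\beta$ is $\F_{t+\delta}$-measurable, and $\E(K_t^\beta\mid\F_t)=0$ holds exactly. The next lemma explains the criterion \eqref{crit}.

\begin{Lemma}\label{gain}
\begin{itemize}
\item[(a)] For all $k$, $\Omega$ and all active $\beta$,
\[
 \Big|\delta^{-1}\E\big(2K_0^\beta M_\delta(k,\Omega)-(K_0^\beta)^2\big)-\sigma_V^2(k)+e_n(\beta,k)^2\Big|\le3\,\sigma_C(k)\,s_n(\beta).
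\]
\item[(b)] For all $k$ and $\eps>0$ there is a candidate $\beta$ with $\limsup_n\,(e_n(\beta,k)+s_n(\beta))\le\eps$.
\end{itemize}
\end{Lemma}

\paragraph{Proof.}
(a) Since $\E R_\delta^2=\delta\sigma_V^2(k)$, the left side equals $2\delta^{-1}|\E K_0^\beta M^*_\delta|$. Let
\[
 \zeta=\int_0^\delta\E(H_t\mid\F_0)^T\,dL^c_t .
\]
Then $M_\delta^*-\zeta$ is a function of the increments of $L$ on $(0,\delta]$. Given these increments, $K_0^\beta$ has mean zero, because the past statistics are centred. Hence $\E K_0^\beta M^*_\delta=\E K_0^\beta\zeta$.

Given $\F_0$, the variable $\zeta$ is centred Gaussian, and $\Phi_0^i$ is independent of $\F_0$. H\"older's inequality gives
\[
 |\E(\Phi_0^i\zeta\mid\F_0)|\le3^{1/4}\,\|\Phi^i_0\|_{4/3}\,\E(\zeta^2\mid\F_0)^{1/2}.
\]
Since $\|G^i_0-\E G^i_0\|_2\le1$ and $\E\zeta^2\le\delta\sigma_C^2(k)$, we obtain $|\E K_0^\beta\zeta|\le3^{1/4}\delta\,\sigma_C(k)s_n(\beta)$. Finally, $2\cdot3^{1/4}<3$.

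(b) We first work without rounding. The vector $H_0$ is centred and $\F_0$-measurable. By Lemma \ref{recover}(b), there are finitely many past statistics $G^i$ and bounded Borel functions $\psi_i$, vanishing near zero, such that
\[
 \E\int\Big(H_0^Tx-\sum_i(G_0^i-\E G_0^i)\psi_i(x)\Big)^2\nu(dx)<\eps^2/9 .
\]
Let $\Psi^i=\int_0^\delta\int\psi_i\,dN$. The isometry for Poisson integrals gives
\[
 \frac1\delta\,\E\Big(R_\delta-\sum_i(G_0^i-\E G^i_0)(\Psi^i-\E\Psi^i)\Big)^2=\frac1\delta\int_0^\delta\E\int\Big(H_t^Tx-\sum_i(G_0^i-\E G_0^i)\psi_i(x)\Big)^2\nu(dx)\,dt .
\]
As $H$ is continuous in $L^2$, this is less than $\eps^2/9$ for small $\delta$. Each $\Psi^i$ is a compound Poisson variable with bounded jumps and intensity $O(\delta)$. Hence $\delta^{-1/2}\|\Psi^i\|_{4/3}=O(\delta^{1/4})$. Fix a rational $\delta$ so small that, in addition, $\delta^{-1/2}\sum_i\|\Psi^i\|_{4/3}<\eps/3$.

By Lemma \ref{recover}(a) with $b=a^2$, each $\Psi^i$ is an $L^2$ limit of window statistics evaluated at
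\[
 U(\varphi)=\int(a(-\D)^2\varphi)(t)^TY_t\,dt .
\]
Choose $\Phi^i$ so close to $\Psi^i$ that both strict inequalities remain true. This defines $\beta$. Summation by parts and the $L^2$ continuity of $Y$ show that $U_0(\varphi)\to U(\varphi)$ in $L^2$ as $n\to\infty$. The effect of rounding $\delta$ and the lags also vanishes in $L^2$. The claim follows.\hfill$\Box$

\subsubsection{Proof of Proposition \ref{correct}}

Write $k_n=k_{W_n}$ and $\Omega_n=\Omega_{W_n}$. The weight $W_n$ is a linear combination of $\Ot(1)$ nonrandom \emph{elementary} weights, each having a single entry equal to one, with coefficients bounded by $\ell$. Expressions that are linear in $W_n$ are understood through this expansion. In particular, $W_n$ is held fixed inside expectations. We work on the event $\{\wh r=r\}$ and proceed in four parts.

\medskip\noindent\textsl{(i) The uncorrected statistic.}
Proposition \ref{approx} gives $T\,W_n(\wh\Gamma_n-\Gamma)=M_T(k_n,\Omega_n)+o_P(\sqrt T)$. Let $M'$ and $R'$ be defined like $M$ and $R$, but started at $t_0$ and with $H_t$ replaced by $H'_t=\int_{T_0}^tk(t-v)\,dL_v$. They are independent of $\F_{T_0}$, and
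\begin{equation}\label{cut}
 \|M_T-M'_T\|_2+\|R_T-R'_T\|_2\le\mathrm{const.}\Big(\sqrt{T_0}\,(\|k\|_{L^2}+\|\Omega\|)+\sqrt T\,\|k1_{(T_0,\infty)}\|_{L^2}\Big).
\end{equation}
This is $o(\sqrt T)$ for the fixed pair $(k,\Omega)$. It is $\Ot(\sqrt{T_0})$ for elementary weights, whose kernels decay exponentially beyond $\ell$. Given $\F_{T_0}$, the second moment of $M'_T(k_n-k,\Omega_n-\Omega)$ is at most
\[
 \mathrm{const.}\,T\big(\|k_n-k\|^2_{L^2}+\|\Omega_n-\Omega\|^2\big)=o_P(T).
\]
Therefore $T\,W_n(\wh\Gamma_n-\Gamma)=M_T(k,\Omega)+o_P(\sqrt T)$. It remains to prove $\wh R_n=R_T(k)+o_P(\sqrt T)$.

\medskip\noindent\textsl{(ii) The selected candidate.}
We show that $e_n(\wh\beta,k)\to0$ in probability. By Lemma \ref{AR},
\[
 |\wh\Phi_t-\Phi_t|\le\Ot_P(T_0^{-1/2})\max_{0\le j\eta\le\delta}\|Y_{t+j\eta}\| ,
\]
where the first factor does not depend on $t$ and the maximum has $L^4$ norm $\Ot(1)$. Together with Lemma \ref{avg}, this gives
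\begin{equation}\label{means}
 \av Y-\mu,\quad\av{G^i}-\E G_0^i,\quad\av{\wh\Phi^i}-\E\Phi_0^i\ =\ \Ot_P(T_0^{-1/2}),
\end{equation}
uniformly over active candidates. Let $O_t$ be $\wh O_t$ with $\mu$ in place of $\av Y$. Lemma \ref{avg} also applies to $K^\beta O$, $(K^\beta)^2$ and $|\Phi^i|^{4/3}$. So the criterion \eqref{crit} equals
\[
 \delta^{-1}\E\big(2K_0^\beta O_0-(K_0^\beta)^2\big)-\lambda_ns_n(\beta)+o_P(1),
\]
again uniformly.

In the notation of the proof of Proposition \ref{approx}, summed over the lags of $W_n$, we have $O_0-\E O_0=\mathcal Q(\Delta\sum_{|j\Delta|\le\ell}g_{j\Delta})$. Since $K_0^\beta$ is $\F_\delta$-measurable and centred given $\F_0$, only the part of the kernel with $0<u\vee v\le\delta$ contributes to $\E K_0^\beta O_0$. On this set the terms with $j\Delta<-\ell$ vanish, and those with $j\Delta>\ell$ are controlled by \eqref{gs}. With \eqref{iso} and \eqref{riem} we get
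\[
 \E K_0^\beta O_0=\E K_0^\beta M_\delta(k_n,\Omega_n)+\Ot(\Delta+e^{-c\ell}).
\]

With probability tending to one, $\lambda_n\ge3\sigma_C(k_n)$. By Lemma \ref{gain}(a), the criterion then lies between
\[
 \sigma_V^2(k_n)-e_n(\beta,k_n)^2-2\lambda_ns_n(\beta)\qquad\text{and}\qquad\sigma_V^2(k_n)-e_n(\beta,k_n)^2,
\]
up to a uniform $o_P(1)$. Hence, for every fixed candidate $\beta$,
\[
 e_n(\wh\beta,k_n)^2\le e_n(\beta,k_n)^2+2\lambda_ns_n(\beta)+o_P(1).
\]
Since $|e_n(\beta,k_n)-e_n(\beta,k)|\le\sigma_V(k_n-k)$ for all $\beta$, Lemma \ref{gain}(b) gives the claim.

\medskip\noindent\textsl{(iii) Removing the estimated quantities.}
We show that, uniformly over active $\beta$,
\begin{equation}\label{plug}
 \sum_t(\wh K_t^\beta-K_t^\beta)=\Ot_P(T^{1/3}),
\end{equation}
where $t$ runs over the $\Ot(T)$ points of Step 3 for the length of $\beta$. It suffices to treat one pair $(G,\Phi)$.

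Let $\Phi_t^\circ$ be computed like $\wh\Phi_t$, but from $Y_{t+s}-Ee^{As}Z_t$, $s\ge0$. The polynomial $\wh a^2-(\wh a-a_n)^2$ is divisible by $a_n$. Thus \eqref{annih} gives
\[
 \wh a(\partial)^2Ee^{As}Z_t=(\wh a-a_n)(\partial)^2\,Ee^{As}Z_t .
\]
By Lemma \ref{AR}, $|\wh\Phi_t-\Phi_t^\circ|\le\Ot_P(1/T_0)\|Z_t\|$. So replacing $\wh\Phi_t$ by $\Phi^\circ_t$ in the sum costs $\Ot_P(T/T_0)$.

The difference $\Phi_t^\circ-\Phi_t$ is a function of $\wh a$ and of the increments of $L$ on $(t,t+\delta]$. Its conditional mean $\wh m$ given $\F_t$ depends only on $\wh a$. Its conditional $L^2$ norm is at most $\Ot(1)\|\wh a-a_n\|$, and so is $|\wh m|$. Given the pilot sample,
\[
 \sum_t(G_t-\av G)(\Phi_t^\circ-\Phi_t-\wh m)
\]
is a sum of martingale differences, and hence it is $\Ot_P(\sqrt{T/T_0})$.

What is left is $\sum_t(G_t-\E G_0+\eps_1)(\Phi_t-\E\Phi_0+\eps_2)$, where $\eps_1$ and $\eps_2$ do not depend on $t$. They are $\Ot_P(T_0^{-1/2})$ by \eqref{means} and the bound on $\wh m$. The sums of $G_t-\E G_0$ and of $\Phi_t-\E\Phi_0$ are $\Ot_P(\sqrt T)$ by Lemma \ref{avg}. So $\eps_1$ and $\eps_2$ contribute $\Ot_P(\sqrt{T/T_0}+T/T_0)$. This proves \eqref{plug}.

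\medskip\noindent\textsl{(iv) Conclusion.}
Let $K_t'^\beta$ be $K_t^\beta$ with the past statistics computed from $Y_u-Ee^{A(u-T_0)}Z_{T_0}$, keeping the same centring constants. For $t\ge t_0$ we have $\|K_t'^\beta-K_t^\beta\|_2=\Ot(e^{-c(T_0-2\ell)})$, which remains negligible after summation. The variables
\[
 K_t'^\beta-\big(R'_{t+\delta}(k)-R'_t(k)\big)
\]
are martingale differences and are independent of $\F_{T_0}$. Their $L^2$ norms are at most $\sqrt\delta\,(e_n(\beta,k)+o(1))$, uniformly in $t$ and $\beta$. The last incomplete block of $R'$ has bounded $L^2$ norm. Since $\wh\beta$ is $\F_{T_0}$-measurable, (ii) gives
\[
 \E\Big(\Big(\sum_tK_t'^{\wh\beta}-R'_T(k)\Big)^2\Bigm|\F_{T_0}\Big)\le T\big(e_n(\wh\beta,k)+o(1)\big)^2+O(1)=o_P(T).
\]
Together with \eqref{cut} and \eqref{plug}, this yields $\wh R_n=R_T(k)+o_P(\sqrt T)$.\hfill$\Box$

\section{Efficient estimation of the autocovariance function}\label{s4}

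Fix a finite set $\mathcal H\subset[0,\infty)$, and for $h\in\mathcal H$ put $h_n=\Delta\lfloor h/\Delta\rfloor$. We estimate $(\Gamma(h_n))_{h\in\mathcal H}$. If the lags lie on the grid, as in \cite{Fasen}, then $h_n=h$.

Let $\mathbf B$ be an $m\times m$ standard Brownian motion. Let $\Lambda$ be an independent centred Gaussian matrix such that $\operatorname{vec}\Lambda$ has covariance $\int xx^T\otimes xx^T\,\nu(dx)$. For a positive semidefinite matrix $S$ define
\begin{align*}
 \G_S(h)=\int_0^\infty f(s)\Lambda f(s+h)^Tds&+\int_0^\infty\!\Big[\int_0^\infty f(s)\,S^{1/2}\,d\mathbf B_u\,\Sigma^{1/2}f(s+u+h)^T\Big]ds\\
 &+\int_0^\infty\!\Big[\int_0^\infty f(s+u-h)\,\Sigma^{1/2}\,d\mathbf B_u^T\,S^{1/2}f(s)^T\Big]ds ,
\end{align*}
and write $\G_S=(\G_S(h))_{h\in\mathcal H}$. For a weight $W$ with lags in $\mathcal H$ we have
\[
 W(\G_S)=\tr(\Omega_W\Lambda)+\int_0^\infty\tr\big(k_W(u)^TS^{1/2}\,d\mathbf B_u\,\Sigma^{1/2}\big),
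\]
so that
\begin{equation}\label{varG}
 \operatorname{Var}W(\G_S)=\int(x^T\Omega_Wx)^2\,\nu(dx)+\sigma_S^2(k_W).
\end{equation}
Proposition \ref{approx} thus recovers the result of \cite{Fasen} that $\sqrt T(\wh\Gamma_n(h_n)-\Gamma(h_n))_{h\in\mathcal H}\Longrightarrow\G_\Sigma$.

To state the lower bound we need local alternatives. A \emph{direction} $\tau=(b,\psi)$ consists of an $m\times m$ rational kernel $b$ and a bounded Borel function $\psi$ on $\R^m$ that vanishes near zero. With $\eps=T^{-1/2}$, let $\p_{n,\tau}$ be the law of the stationary process with
\[
 \text{transfer function }F\,(I_m-\eps C\hat b)^{-1},\qquad\text{Brownian covariance }C,\qquad\text{L\'evy measure }(1+\eps\psi)\nu .
\]
Its noise has mean $\eps\int x\psi\,d\nu$, which only shifts $\mu$. For large $n$ this is again an MCARMA process, and we denote its autocovariance function by $\Gamma_{n,\tau}$. An estimator $\check\Gamma_n$ is \emph{regular} if $\sqrt T(\check\Gamma_n(h)-\Gamma_{n,\tau}(h_n))_{h\in\mathcal H}$ has a limit law under $\p_{n,\tau}$ that does not depend on $\tau$. A \emph{loss function} is a bounded nonnegative function whose sublevel sets are closed, convex and symmetric.

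\begin{Theorem}\label{lower}
Let $Y$ be any MCARMA process with finite fourth moments, and assume \eqref{design}.
\begin{itemize}
\item[(a)] The limit law of every regular estimator is the law of $\G_C$ plus an independent term.
\item[(b)] For every estimator $\check\Gamma_n$ and every loss function $w$,
\[
 \sup_{\mathcal T}\,\liminf_{n\to\infty}\,\max_{\tau\in\mathcal T}\,\E_{n,\tau}\,w\Big(\sqrt T\big(\check\Gamma_n(h)-\Gamma_{n,\tau}(h_n)\big)_{h\in\mathcal H}\Big)\ge\E\,w(\G_C),
\]
where $\mathcal T$ ranges over the finite sets of directions.
\end{itemize}
Both statements remain true for estimators that use the whole path on $[0,T]$.
\end{Theorem}

We now define the efficient estimator. Let $\wh\Gamma^\circ$ be the sample autocovariance function of the pilot sample, and put
\[
 \lambda_n=1+6\Big(\eta\sum_{0\le j\eta\le\ell}\|\wh\Gamma^\circ(j\eta)\|^2\Big)^{1/2}.
\]
Let $W_n^{ijh}$ be the weight with a single entry, equal to one, in position $(i,j)$ at lag $h_n$. Define
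\[
 \wt\Gamma_n(h)_{ij}=\wh\Gamma_n(h_n)_{ij}-T^{-1}\wh R_n(W_n^{ijh},\lambda_n).
\]
This estimator depends only on the data and on $\Delta$.

\begin{Theorem}\label{upper}
Let $Y$ be an MCARMA process with finite fourth moments and visible jumps, and assume \eqref{design}. Then $\wt\Gamma_n$ is regular, and
\[
 \sqrt T\big(\wt\Gamma_n(h)-\Gamma(h_n)\big)_{h\in\mathcal H}\Longrightarrow\G_C .
\]
In particular, it attains the bound of Theorem \ref{lower}(b) for every continuous loss function.
\end{Theorem}

\begin{Corollary}\label{gauss}
Let the assumptions of Theorem \ref{upper} hold.
\begin{itemize}
\item[(a)] The asymptotic variance of $W(\wh\Gamma_n)$ exceeds the efficiency bound by $\sigma_V^2(k_W)$. The sample autocovariance function is efficient for all $\mathcal H$ if and only if $Y$ is Gaussian.
\item[(b)] If $C=0$, the optimal limit is $\G_0(h)=\int_0^\infty f(s)\Lambda f(s+h)^Tds$.
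\end{itemize}
\end{Corollary}

In dimension one we obtain the optimal version of Bartlett's formula.

\begin{Corollary}\label{optbart}
Let $d=m=1$, let $Y$ be nonconstant with autocovariance function $\gamma$, and suppose that $Q$ has no zero with positive real part. Write $\wt\gamma_n=\wt\Gamma_n$.
\begin{itemize}
\item[(a)] The asymptotic covariance of the efficient estimators $\wt\gamma_n(s)$ and $\wt\gamma_n(t)$ is
\[
 \frac{\int x^4\nu(dx)}{\Sigma^2}\,\gamma(s)\gamma(t)+\frac C\Sigma\int_0^\infty\big(\gamma(u+s)+\gamma(u-s)\big)\big(\gamma(u+t)+\gamma(u-t)\big)\,du .
\]
\item[(b)] The estimator $\wt\rho_n(h)=\wt\gamma_n(h)/\wt\gamma_n(0)$ is efficient, and with $w_{s,t}$ from \eqref{bartlett},
\[
 \sqrt T\big(\wt\rho_n(h)-\rho(h_n)\big)_{h\in\mathcal H}\Longrightarrow\mathcal N\Big(0,\ \frac C\Sigma\,(w_{s,t})_{s,t\in\mathcal H}\Big).
\]
\end{itemize}
If $C=0$, the condition on $Q$ is not needed, and $\wt\rho_n(h)-\rho(h_n)=o_P(T^{-1/2})$.
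\end{Corollary}

\begin{Remark}
The results have the following limits. Without visible jumps we prove only the lower bound, and we do not claim that it is sharp. For $C=0$ we do not determine the exact rate for the autocorrelations. The convergence is pointwise in the model and along the local alternatives above. Finally, the lists of candidates and the logarithmic tuning are chosen to work in all models at once, and not for numerical performance.
\end{Remark}

\subsection{Proofs}

For a direction $\tau=(b,\psi)$ put $X=b*dL$, and define a measure $\mathbb Q_{n,\tau}$ by
\begin{equation}\label{LR}
 \log\frac{d\mathbb Q_{n,\tau}}{d\p}=\eps\int_0^TX_t^TdL_t^c-\frac{\eps^2}2\int_0^TX_t^TCX_t\,dt+\int_0^T\!\!\int\log(1+\eps\psi)\,dN-\eps T\int\psi\,d\nu .
\end{equation}
This is a probability measure. Indeed, given $J$ and $\F_0$, the process $X$ is Gaussian with bounded mean and variance on $[0,T]$, so Novikov's condition holds on short subintervals. By Girsanov's theorem \cite[Chapter III]{JS}, under $\mathbb Q_{n,\tau}$ the process
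\[
 L^\tau_t=L_t-\eps\int_0^tCX_s\,ds,\qquad 0\le t\le T,
\]
is a L\'evy process independent of $\F_0$, with the characteristics used in $\p_{n,\tau}$. The law of $\F_0$ is unchanged.

\begin{Lemma}\label{TV}
The total variation distance between the laws of $(Y_t)_{0\le t\le T}$ under $\mathbb Q_{n,\tau}$ and under $\p_{n,\tau}$ tends to zero.
\end{Lemma}

\paragraph{Proof.}
Choose a common realization $f(t)=Ee^{At}B$ and $b(t)=E'e^{At}B$, with state $Z$. Then on $[0,T]$,
\[
 dZ_t=A_\eps Z_t\,dt+B\,dL^\tau_t,\qquad A_\eps=A+\eps BCE',\qquad E(z-A_\eps)^{-1}B=F(I_m-\eps C\hat b)^{-1}.
\]
So the two laws differ only through the law of the initial state. Let $\pi(A,L)$ be the stationary law of the state. We must show that $\pi(A_\eps,L^\tau)-\pi(A,L)\to0$ in total variation.

Let $\mathcal S$ be the smallest $A$-invariant subspace containing the range of $BC$. It is also the smallest $A_\eps$-invariant one, and $A$ and $A_\eps$ induce the same map modulo $\mathcal S$. Condition on the non-Brownian part of $L^\tau$. The states belonging to $A_\eps$ and to $A$ are then Gaussian. Their covariances have range $\mathcal S$ and a common limit. Their means differ by an element of $\mathcal S$ that tends to zero in $L^2$. Hence $\pi(A_\eps,L^\tau)-\pi(A,L^\tau)\to0$ in total variation.

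Next, split $L^\tau$ into two independent L\'evy processes. The first is centred, with Brownian covariance $C$ and L\'evy measure $\nu/2$. The second has L\'evy measure $(1/2+\eps\psi)\nu$. This gives $\pi(A,L^\tau)=\pi_1*\pi_{2,\eps}$ and $\pi(A,L)=\pi_1*\pi_{2,0}$. All these laws are concentrated on the range $\mathcal S'$ of the covariance of $\pi(A,L)$, and $\pi_{2,\eps}\to\pi_{2,0}$ weakly.

The stationary law of an Ornstein--Uhlenbeck type process is operator self-decomposable \cite{SY}. Such a law is absolutely continuous if it is not concentrated on a hyperplane \cite{Yamazato}. So $\pi_1$ has a density on $\mathcal S'$. Convolution with a density turns weak convergence into convergence in total variation, which finishes the proof.\hfill$\Box$

\paragraph{Proof of Theorem \ref{lower}.}
The directions form a linear space with the semidefinite inner product
\[
 (\tau\mid\tau')=\int_0^\infty\tr(b^TCb'\Sigma)\,du+\int\psi\psi'\,d\nu .
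\]
Its completion contains all pairs in $L^2(0,\infty)\times L^2(\nu)$, because the functions $e^{-jt}$, $j\in\N$, span a dense subspace of $L^2(0,\infty)$. By \eqref{LR} and the ergodic theorem,
\begin{equation}\label{LAN}
 \log\frac{d\mathbb Q_{n,\tau}}{d\p}=\frac{S_T(\tau)}{\sqrt T}-\frac12(\tau\mid\tau)+o_P(1),\qquad S_t(\tau)=\int_0^tX_s^TdL_s^c+\int_0^t\!\!\int\psi\,d\wt N .
\end{equation}
The variables $S_T(\tau)/\sqrt T$ are linear in $\tau$ and jointly asymptotically normal with covariances $(\tau\mid\tau')$. Thus the family $(\mathbb Q_{n,\tau})$ is locally asymptotically normal.

Let $W$ have lags in $\mathcal H$, and let $W_n$ be the same weight at the lags $h_n$. The perturbed kernel is $f+\eps f*(Cb)+O(\eps^2)$ in $L^2$, and the perturbed noise covariance is $\Sigma+\eps\int xx^T\psi\,d\nu$. By \eqref{deriv} and the continuity of $(k_W,\Omega_W)$ in the lags,
\begin{equation}\label{grad}
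 \sqrt T\,W_n(\Gamma_{n,\tau}-\Gamma)\to(\tau\mid\tau_W),\qquad\tau_W=(k_W,\ x\mapsto x^T\Omega_Wx).
\end{equation}
By \eqref{varG}, $(\tau_W\mid\tau_W)=\operatorname{Var}W(\G_C)$.

We apply the convolution theorem and the local asymptotic minimax theorem \cite[Theorems 3.11.2 and 3.11.5]{VW}. Under \eqref{LAN} and \eqref{grad}, they give (a) and (b) for the measures $\mathbb Q_{n,\tau}$, with the centred normal law whose covariances are $(\tau_W\mid\tau_{W'})$. This is the law of $\G_C$. Lemma \ref{TV} transfers both statements to $\p_{n,\tau}$.\hfill$\Box$

\paragraph{Proof of Theorem \ref{upper}.}
We check the assumptions of Proposition \ref{correct}. The weights $W_n^{ijh}$ are nonrandom, and their kernels converge to those of the corresponding weight $W$ at lag $h$. Since $C\le\Sigma$, Fubini's theorem gives
\[
 \sigma_C^2(k_W)\le2\int_\R\|\Sigma^{1/2}\kappa_W(u)\Sigma^{1/2}\|^2du=2\int_\R\Gamma_{ii}(u)\Gamma_{jj}(u)\,du\le4\int_0^\infty\|\Gamma(u)\|^2du .
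\]
Proposition \ref{approx}, applied to the pilot sample, shows that $\lambda_n\to1+6\|\Gamma\|_{L^2}>3\sigma_C(k_W)$ in probability. Hence
\[
 \sqrt T\big(\wt\Gamma_n(h)-\Gamma(h_n)\big)_{ij}=\frac{M^*_T(k_W,\Omega_W)}{\sqrt T}+o_P(1)=\frac{S_T(\tau_W)}{\sqrt T}+o_P(1).
\]
The martingale central limit theorem gives joint convergence to $\G_C$, and also joint convergence with the log-likelihood ratios \eqref{LAN}. By Le Cam's third lemma, the limit under $\mathbb Q_{n,\tau}$ is shifted by $(\tau\mid\tau_W)$. By \eqref{grad} this is exactly the shift of the parameter. Lemma \ref{TV} now gives regularity.\hfill$\Box$

\paragraph{Proof of Corollary \ref{gauss}.}
The variance formula and (b) follow from \eqref{varG} and $\sigma_\Sigma^2=\sigma_C^2+\sigma_V^2$. In a canonical representation, $Y$ is Gaussian if and only if $V=0$. In that case $R=0$, so $\wh\Gamma_n$ and $\wt\Gamma_n$ have the same expansion. If $V\ne0$, take $W(\Gamma)=\tr\Gamma(0)$. The kernel $k_W$ is continuous, and $k_W(0)=2\int f^Tf$ is positive definite on the range of $V$. Hence
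\[
 \sigma_V^2(k_W)\ge\int_0^\infty\|V^{1/2}k_W(u)V^{1/2}\|^2du>0.\tag*{$\Box$}
\]

\paragraph{Proof of Corollary \ref{optbart}.}
The representation is canonical, and (V1) holds. For the unit weight at lag $h$ we have $k_W(u)=(\gamma(u+h)+\gamma(u-h))/\Sigma$ and $\Omega_W=\gamma(h)/\Sigma$. So (a) follows from \eqref{varG} by polarization.

The linearization of $\gamma(h)/\gamma(0)$ is the weight $W(\gamma')=(\gamma'(h)-\rho(h)\gamma'(0))/\gamma(0)$. It has $\Omega_W=0$ and $k_W(u)=(\rho(u+h)+\rho(u-h)-2\rho(h)\rho(u))/\Sigma$. The delta method gives the limit in (b). The proof of Theorem \ref{lower} applies to this parameter with the same weight, which gives efficiency. If $C=0$, the representation is canonical for every $Q$.\hfill$\Box$

\section{Efficient estimation of the coefficients}\label{s5}

Now let $p$ and $q$ be known, $m=d$, $Q_0=I_d$ and $\Sigma$ positive definite. Let $\theta$ collect the entries of $P_1,\dots,P_p,Q_1,\dots,Q_q$. It ranges over the open set $\Theta$ on which $P$ and $Q$ are left coprime and $\det P(z)\det Q(z)\ne0$ for $\operatorname{Re}z\ge0$. The representation is then canonical, and the jumps are visible by (V1).

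The function $F^{-1}\,\partial F/\partial\theta_i$ is the transform of a rational kernel $g_i$. For a positive definite matrix $S$ put
\[
 \mathcal I(S)_{ij}=\int_0^\infty\tr\big(g_i(u)^TS^{-1}g_j(u)\Sigma\big)\,du .
\]
Below we construct an estimator $\wt\theta_n(S_n)$ from a matrix $S_n$ and the data, and a pilot statistic $\wh C_n$. They do not use $\mu$ or the law of $L$.

\begin{Theorem}\label{param}
Assume \eqref{design} and $\E\|L_1\|^4<\infty$.
\begin{itemize}
\item[(a)] Let $C$ be positive definite. Then $\mathcal I(C)$ is nonsingular, and under the parameter $\theta+u/\sqrt T$, for every $u$,
\[
 \sqrt T\big(\wt\theta_n(\wh C_n)-\theta-u/\sqrt T\big)\Longrightarrow\mathcal N\big(0,\mathcal I(C)^{-1}\big).
\]
The convolution and minimax bounds of Theorem \ref{lower} hold for these alternatives with the law $\mathcal N(0,\mathcal I(C)^{-1})$. They hold even if $\mu$ and the law of $L$ are known and the whole path on $[0,T]$ is observed.
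\item[(b)] If $C=0$, then $\wt\theta_n(I_d)-\theta=o_P(T^{-1/2})$.
\end{itemize}
\end{Theorem}

Thus, in case (a), neither the discrete sampling nor the ignorance of the noise causes any asymptotic loss. For the scalar Ornstein--Uhlenbeck process, $\mathcal I(C)=\operatorname{Var}(Y_0)/C$ is the information found in \cite{Mai}.

The estimator is a one-step improvement. Write $\vartheta=(\theta,\Sigma)$, and let $\Gamma_\vartheta$ be the corresponding autocovariance function. Let $\omega(\vartheta)$ be $\|\vartheta\|$ plus the reciprocal distance of $\vartheta$ from the boundary of its domain. Let $\wh\vartheta=(\wh\theta,\wh\Sigma)$ be a measurable minimizer of
\begin{equation}\label{prelim}
 \Delta\sum_{0\le j\Delta\le1}\|\wh\Gamma_n(j\Delta)-\Gamma_\vartheta(j\Delta)\|+T^{-1/2}\omega(\vartheta),
\end{equation}
and let $\vartheta^\circ$ be the same estimator for the pilot sample.

Let $S_n$ be a pilot statistic that converges in probability to a positive definite matrix $S$. On the event that $S_n$ is not positive definite, replace it by $I_d$. Choose $W_n^i$ to minimize
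\[
 \|k_W-S_n^{-1}g_i\|_{L^2}+\|\Omega_W\|
\]
over the weights with lags in $\eta\N_0\cap[0,\ell]$ and $|W|\le\ell$. Put $\lambda_n^i=1+3\sigma_\Sigma(S_n^{-1}g_i)$. In these two definitions all model quantities are evaluated at $\vartheta^\circ$. With $\wh{\mathcal I}$ the matrix $\mathcal I(S_n)$ evaluated at $\wh\vartheta$, define
\[
 \wt\theta_n(S_n)=\wh\theta+\wh{\mathcal I}^{-1}\Big(W_n^i(\wh\Gamma_n-\Gamma_{\wh\vartheta})-T^{-1}\wh R_n(W_n^i,\lambda_n^i)\Big)_i .
\]

To define $\wh C_n$, let $\varrho=p-q$. Let $\mathsf b$ be the cardinal B-spline of order $\varrho$, that is, the $\varrho$-fold convolution of $1_{[0,1)}$. Let $\xi_j$ be $\Delta^{1-\varrho}$ times the $\varrho$-th backward difference of $Y_{j\Delta}$ with step $\Delta$. Let $\bar\xi_j$ be its projection onto the ball of radius $\Delta^{1/4}$ around zero. Put
\[
 \wh C_n=\Big(T_0\int\mathsf b^2\Big)^{-1}\sum_{\varrho<j\le T_0/\Delta}\bar\xi_j\bar\xi_j^T .
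\]

\subsection{Proofs}

\begin{Lemma}\label{prep}
\begin{itemize}
\item[(a)] The kernels $g_i$ are linearly independent, and $\wh\vartheta-\vartheta=O_P(T^{-1/2})$.
\item[(b)] The pairs $(k_W,\Omega_W)$ are dense in the product of $L^2((0,\infty);\R^{d\times d})$ and the symmetric matrices.
\item[(c)] $\wh C_n\to C$ in probability.
\end{itemize}
\end{Lemma}

\paragraph{Proof.}
The function $\Gamma$ and the function $F\Sigma F^*$ on the imaginary axis determine each other. The variation in \eqref{deriv} corresponds to $F(\hat g\Sigma+\Sigma\hat g^*+\dot\Sigma)F^*$. Suppose that this vanishes. Then $\dot\Sigma=0$, since the other two terms in the bracket are square integrable. Those terms are transforms of functions on opposite half lines, so $g=0$ as well. Thus
\begin{equation}\label{inj}
 \text{the variation of $\Gamma$ vanishes only if $g=0$ and $\dot\Sigma=0$.}
\end{equation}

(a) Suppose that a directional derivative of $P^{-1}Q$ vanishes, so that $\dot Q=\dot PP^{-1}Q$. Left coprimeness gives polynomial matrices $A_1,A_2$ with $PA_1+QA_2=I_d$. Then $\dot PP^{-1}=\dot PA_1+\dot QA_2$ is both polynomial and strictly proper. Hence $\dot P=0$ and $\dot Q=0$. So the $g_i$ are independent, and by \eqref{inj} the map $\vartheta\mapsto\Gamma_\vartheta$ has an injective derivative.

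The map is also injective. Suppose that $F'\Sigma'F'^*=F\Sigma F^*$, and put $\Pi=F^{-1}F'$. Both $\Pi-I_d$ and $\Pi^{-1}-I_d$ are transforms of rational kernels. Letting $z\to\infty$ gives $\Sigma'=\Sigma$. Then $(\Pi-I_d)\Sigma=\Sigma(\Pi^{-1}-I_d)^*$, and the half line argument gives $F'=F$. Two left coprime representations differ by a polynomial left factor. This factor is $P'P^{-1}$, which tends to $I_d$ at infinity. Hence $\theta'=\theta$.

Autocovariance functions and their variations are analytic on $[0,\infty)$, so both injectivity statements hold for the restrictions to $[0,1]$. The map $\vartheta\mapsto\Gamma_\vartheta\in C^1[0,1]$ is smooth. For $\vartheta'$ in a compact set we therefore have $\int_0^1\|\Gamma_{\vartheta'}-\Gamma_\vartheta\|\ge c\|\vartheta'-\vartheta\|$, where $c$ depends on the set. The Riemann sum differs from this integral by $O(\Delta\|\vartheta'-\vartheta\|)$.

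By Proposition \ref{approx}, the criterion \eqref{prelim} is $O_P(T^{-1/2})$ at the true value, and hence also at $\wh\vartheta$. In particular, $\omega(\wh\vartheta)=O_P(1)$, so $\wh\vartheta$ lies in a compact set with arbitrarily high probability. The triangle inequality gives the rate.

(b) Every continuous linear functional on the product space has the form \eqref{deriv}. If it vanishes for all $W$, then it is zero by \eqref{inj}.

(c) Near zero, $f(t)=t_+^{\varrho-1}I_d/(\varrho-1)!$ plus a function with bounded $\varrho$-th derivative. Hence the kernel of $\xi_j$ is $\mathsf b(t/\Delta)I_d+O(\Delta e^{-ct})$. Write $\xi_j=\xi_j^c+\xi_j'$ with $\xi_j^c=\int\mathsf b(j-s/\Delta)\,dL^c_s$. Splitting the jumps at a level $\eps>0$ gives
\[
 \E\big(\|\xi_j'\|^2\wedge\Delta^{1/2}\big)\le\mathrm{const.}\,\Delta\int_{\|x\|\le\eps}\|x\|^2\nu(dx)+O(\Delta^{3/2}).
\]
So the left side is $o(\Delta)$. The projection is a contraction with range of diameter $2\Delta^{1/4}$, and $\xi_j^c$ is Gaussian with covariance $\Delta C\int\mathsf b^2$. Therefore $\|\bar\xi_j-\xi_j^c\|_2=o(\sqrt\Delta)$. The law of large numbers for the $\varrho$-dependent sequence $(\xi_j^c)$ completes the proof.\hfill$\Box$

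\paragraph{Proof of Theorem \ref{param}.}
By Lemma \ref{prep}(a), $\mathcal I(S)$ is nonsingular. Evaluating $(k_W,\Omega_W)$ at $\vartheta^\circ$ instead of $\vartheta$ causes an error of at most $\mathrm{const.}\,|W|\,\|\vartheta^\circ-\vartheta\|=\Ot_P(T_0^{-1/2})$. With Lemma \ref{prep}(b) and continuity in the lags, this shows that
\[
 (k_{W_n^i},\Omega_{W_n^i})\to(S^{-1}g_i,0)\quad\text{in probability.}
\]
Also, $\lambda_n^i$ converges to a limit greater than $3\sigma_C(S^{-1}g_i)$. So Proposition \ref{correct} applies.

The second derivatives of $\Gamma_\vartheta(h)$ in $\vartheta$ are locally bounded, uniformly in $h$. Taylor's formula and \eqref{deriv} give
\begin{align*}
 W_n^i(\Gamma_{\wh\vartheta}-\Gamma)&=\sum_j(\wh\theta-\theta)_j\int_0^\infty\tr(g_j^Tk_{W_n^i}\Sigma)\,du+\tr\big(\Omega_{W_n^i}(\wh\Sigma-\Sigma)\big)+O_P(\ell/T)\\
 &=\big(\mathcal I(S)(\wh\theta-\theta)\big)_i+o_P(T^{-1/2}).
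\end{align*}
Combining this with Proposition \ref{correct}, we obtain
\begin{equation}\label{lin}
 \sqrt T\big(\wt\theta_n(S_n)-\theta\big)=\mathcal I(S)^{-1}\Big(\frac1{\sqrt T}\int_0^T\big((S^{-1}g_i)*dL\big)_t^T\,dL_t^c\Big)_i+o_P(1).
\end{equation}
If $C=0$, the integrals vanish, which proves (b). In case (a) we may take $S=C$ by Lemma \ref{prep}(c). The vector in large brackets is then asymptotically normal with covariance $\mathcal I(C)$.

It remains to treat the alternatives. Let $F'$ be the transfer function at $\theta'=\theta+\eps u$, where $\eps=T^{-1/2}$. Define a rational kernel $b_\eps$ by
\[
 I_d-\eps C\hat b_\eps=F'^{-1}F .
\]
Then $b_\eps\to C^{-1}\sum_iu_ig_i$ in $L^2$. Let $\mathbb Q_{n,u}$ be given by \eqref{LR} with $(b,\psi)=(b_\eps,0)$. As in \eqref{LAN}, this family is locally asymptotically normal with information $\mathcal I(C)$. Its central sequence is the vector in large brackets in \eqref{lin}.

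Put $dL'_t=dL_t-\eps C(b_\eps*dL)_t\,dt$ for all $t\in\R$. Then $Y-\mu$ is the output of the system with parameter $\theta'$ and input $L'$. Under $\mathbb Q_{n,u}$, the increments of $L'$ on $[0,T]$ have the law of those of $L$ under $\p$, and they are independent of $\F_0$. Use the $pd$-dimensional observer realization of $P^{-1}Q$. It depends smoothly on $\theta$, and it is controllable because $P$ and $Q$ are left coprime \cite[Chapter 6]{Kailath}.

The state of this system at time zero and the stationary state for $\theta'$ are both of the form $(g*dL)_0$. In both cases $g(t)\to e^{At}B$ in $L^2$. The Brownian part of the limit has a nonsingular covariance, since $C$ is positive definite. So the two initial laws have the same limit in total variation. Hence the law of $(Y_t)_{0\le t\le T}$ under $\mathbb Q_{n,u}$ and its stationary law under $\theta'$ have total variation distance $o(1)$.

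The convolution and minimax theorems now give the lower bounds. Le Cam's third lemma and \eqref{lin} give the limit under $\theta+u/\sqrt T$.\hfill$\Box$

{\small
\begin{thebibliography}{99}
\bibitem{AG} Amorino, C. and Gloter, A. (2020). Contrast function estimation for the drift parameter of ergodic jump diffusion process. \emph{Scand. J. Stat.} 47.
\bibitem{Bartlett} Bartlett, M.S. (1955). \emph{An Introduction to Stochastic Processes}. Cambridge University Press.
\bibitem{Bickel} Bickel, P.J. (1982). On adaptive estimation. \emph{Ann. Statist.} 10.
\bibitem{Boshnakov} Boshnakov, G.N. (2005). On the asymptotic properties of multivariate sample autocovariances. \emph{J. Multivariate Anal.} 92.
\bibitem{BFS} Bosserhoff, F., Francisci, G. and Stelzer, R. (2026). Estimation of L\'evy-driven CARMA models under renewal sampling. arXiv:2603.06062.
\bibitem{BS} Brockwell, P.J. and Schlemm, E. (2013). Parametric estimation of the driving L\'evy process of multivariate CARMA processes from discrete observations. \emph{J. Multivariate Anal.} 115.
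\bibitem{CL} Cohen, S. and Lindner, A. (2013). A central limit theorem for the sample autocorrelations of a L\'evy driven continuous time moving average process. \emph{J. Statist. Plann. Inference} 143.
\bibitem{CV} Courgeau, V. and Veraart, A.E.D. (2022). High-frequency estimation of the L\'evy-driven graph Ornstein--Uhlenbeck process. \emph{Electron. J. Stat.} 16.
\bibitem{Fasen} Fasen, V. (2016). Dependence estimation for high frequency sampled multivariate CARMA models. \emph{Scand. J. Stat.} 43.
\bibitem{FF} Fasen, V. and Fuchs, F. (2013). Spectral estimates for high-frequency sampled continuous-time autoregressive moving average processes. \emph{J. Time Ser. Anal.} 34.
\bibitem{GLM} Gloter, A., Loukianova, D. and Mai, H. (2018). Jump filtering and efficient drift estimation for L\'evy-driven SDEs. \emph{Ann. Statist.} 46.
\bibitem{GW} Greenwood, P.E. and Wefelmeyer, W. (1995). Efficiency of empirical estimators for Markov chains. \emph{Ann. Statist.} 23.
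\bibitem{JS} Jacod, J. and Shiryaev, A.N. (2003). \emph{Limit Theorems for Stochastic Processes}, 2nd ed. Springer.
\bibitem{Kailath} Kailath, T. (1980). \emph{Linear Systems}. Prentice-Hall.
\bibitem{KT} Kakizawa, Y. and Taniguchi, M. (1994). Asymptotic efficiency of the sample covariances in a Gaussian stationary process. \emph{J. Time Ser. Anal.} 15.
\bibitem{Kreiss} Kreiss, J.-P. (1987). On adaptive estimation in stationary ARMA processes. \emph{Ann. Statist.} 15.
\bibitem{LPV} Lucchese, L., Pakkanen, M.S. and Veraart, A.E.D. (2023). Estimation and inference for multivariate continuous-time autoregressive processes. arXiv:2307.13020.
\bibitem{Mai} Mai, H. (2014). Efficient maximum likelihood estimation for L\'evy-driven Ornstein--Uhlenbeck processes. \emph{Bernoulli} 20.
\bibitem{MS} Marquardt, T. and Stelzer, R. (2007). Multivariate CARMA processes. \emph{Stochastic Process. Appl.} 117.
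\bibitem{MSW} M\"uller, U.U., Schick, A. and Wefelmeyer, W. (2001). Improved estimators for constrained Markov chain models. \emph{Statist. Probab. Lett.} 54.
\bibitem{Porat} Porat, B. (1987). Some asymptotic properties of the sample covariances of Gaussian autoregressive moving-average processes. \emph{J. Time Ser. Anal.} 8.
\bibitem{Rozanov} Rozanov, Yu.A. (1967). \emph{Stationary Random Processes}. Holden-Day.
\bibitem{SY} Sato, K. and Yamazato, M. (1984). Operator-selfdecomposable distributions as limit distributions of processes of Ornstein--Uhlenbeck type. \emph{Stochastic Process. Appl.} 17.
\bibitem{SW} Schick, A. and Wefelmeyer, W. (2004). Estimating invariant laws of linear processes by U-statistics. \emph{Ann. Statist.} 32.
\bibitem{SS} Schlemm, E. and Stelzer, R. (2012). Quasi maximum likelihood estimation for strongly mixing state space models and multivariate L\'evy-driven CARMA processes. \emph{Electron. J. Stat.} 6.
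\bibitem{Silverman} Silverman, L.M. (1969). Inversion of multivariable linear systems. \emph{IEEE Trans. Automat. Control} 14.
\bibitem{VW} van der Vaart, A.W. and Wellner, J.A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.
\bibitem{Yamazato} Yamazato, M. (1983). Absolute continuity of operator-self-decomposable distributions on $\R^d$. \emph{J. Multivariate Anal.} 13.
\bibitem{Youla} Youla, D.C. (1961). On the factorization of rational matrices. \emph{IRE Trans. Inform. Theory} 7.
\end{thebibliography}}

\end{document}
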